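# Simple vs. Optimal Congestion Pricing on Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Static tolls are known to perform within a constant factor of optimal dynamic tolls at a single Vickrey bottleneck. We prove such guarantees on every network of bottlenecks with a common destination, where users choose their mode, route and departure time. Let $e$ and $L$ be the normalized earliness and lateness penalties, and let $\kappa=(\frac1e+\frac1L)\ln\frac1{1-e}$, which is about $1.94$ at standard empirical values. With identical users, the system cost under no toll or under a revenue-optimal flat toll is at most $2\kappa$ times the minimum achievable. With arbitrarily many origins, the untolled cost is at most $4\kappa$ times the minimum, and this bound extends to heterogeneous preferences. To our knowledge, these are the first network-independent bounds on the price of anarchy in the bottleneck model with departure-time choice. We also prove a sharp bound on equilibrium travel times and determine the worst-case revenue of a flat toll up to the factor $\kappa$. With several destinations, no constant guarantee holds for all equilibria, even under link-specific static tolls.

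## 1 Introduction

Optimal congestion pricing calls for a separate toll on every road at every instant. Cities such as London and New York instead charge a fixed fee for driving into the center. Jalota, Di and Elmachtoub (2026) quantified what this simplification costs in the bottleneck model of Vickrey (1969). At a single bottleneck, a static toll earns at least half of the optimal dynamic revenue. When transit is a viable alternative, it also incurs at most twice the minimum system cost. They obtained similar guarantees in certain regimes of an aggregate model of a city.

Neither model contains a road network, and networks create new sources of loss. Drivers choose inefficient routes, queues feed into other queues, and throughput can fall as traffic grows (Frascaria, Olver and Verhoef 2020). Dynamic link tolls can correct these effects, whereas a flat fee cannot even distinguish between routes. Network equilibria also have no closed form. This leads to our question: *Does the gap between static and dynamic pricing stay bounded on an arbitrary road network?*

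We show that the gap in system cost stays bounded whenever users share a destination, as in the morning commute to a business district.

### 1.1 Our Contributions

For penalties $0<e<1$ and $L>0$, define
$$
B=B(e)=\ln\frac1{1-e},\qquad \delta=\frac{eL}{e+L},\qquad \kappa=\frac B\delta\ge 1 .
$$

Our results rest on one inequality (Theorem 1). In any equilibrium under a flat toll, the queues on all links, measured at suitably chosen times, sum to at most $B$ times the mass of drivers who have already arrived. The inequality does not involve the topology, capacities or free-flow times of the network. It has four consequences.

- **Travel times (Theorem 2).** With one origin, any arrival time can be met with a trip no longer than the time a planner needs to move $B$ times the equilibrium traffic through the network. Desired arrival times may be arbitrary, and the constant $B$ is optimal.
- **Revenue (Theorem 3).** With identical users, an explicit flat toll earns at least a $1/[\kappa(2+\frac12\ln U)]$ fraction of the optimal dynamic revenue. Here $U\ge1$ measures the capacity added by slower routes, and $U=1$ if all routes have the same free-flow time. The term $2+\frac12\ln U$ is optimal.
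- **System cost (Theorem 4).** With identical users, both the zero toll and a revenue-optimal flat toll incur at most $2\kappa$ times the minimum system cost.
- **Many origins (Theorem 5).** With any number of origins, the zero toll incurs at most $4\kappa$ times the minimum. The theorem also covers heterogeneous penalties, transit costs and desired arrival times. The last of these contributes an unavoidable additive term.

For the values $e=0.61$ and $L=2.4$ used by Jalota et al., the two cost factors are below $3.9$ and $7.8$ on every network.

Section 5 shows that the common destination is needed. With several destinations, every static toll can admit an equilibrium that is arbitrarily worse than the outcome of dynamic pricing (Theorem 6). Appendix A contains the omitted proofs.

## 2 Related Literature

For identical users on one bottleneck or on parallel bottlenecks, dynamic tolls remove all queuing, which is at most half of the total cost (Vickrey 1969; Arnott, de Palma and Lindsey 1990). For general networks with one origin and one destination, Frascaria and Olver (2019) construct the system optimum and tolls that support it. Sakai, Akamatsu and Satsukawa (2022, 2025) obtain network equilibria from linear programs when a queue replacement principle holds. We impose no such condition. In this respect our results resemble the topology-independent bounds of Roughgarden and Tardos (2002) for static routing.

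A related literature studies Nash flows over time, where departure times are exogenous. There, the price of anarchy for throughput is unbounded (Koch and Skutella 2011). Bhaskar, Fleischer and Anshelevich (2015) and Correa, Cristi and Oosterwijk (2022) bound the makespan ratio after a planner reduces capacities or the inflow. A monotonicity conjecture that would have removed this intervention holds on special topologies (Chen, Deng and Wang 2026) but was refuted in general by Correa (2026). Our bounds require no change to the network.

The closest work in technique is that of Correa, Cristi and Oosterwijk (2022). For a single source with constant inflow, they bound the growth of the total queue by a logarithm that telescopes along routes, and we use that idea in Theorem 1. The total queue also appears in the potentials of Cominetti, Correa and Olver (2022) and of Graf, Ritter and Vargas Koch (2026). The latter measure time at the destination, as we do. We add two ingredients. First, departure-time choice bounds the logarithm separately for each user. Second, rescaled equilibrium travel times give lower bounds on the cost of every feasible schedule, through the cuts over time of Ford and Fulkerson (1958).

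## 3 Model and Background: Bottleneck Networks with an Outside Option

### 3.1 Setup

The network is a finite directed graph $(V,A)$. Its destination $D$ is reachable from every node and has no outgoing links. Link $a$ has capacity $\mu_a\in(0,\infty)$ and free-flow time $d_a\ge0$. If a mass $F_a(t)$ has entered link $a$ by time $t$, its queue and exit time are
$$
Q_a(t)=\sup_{s\le t}\{F_a(t)-F_a(s)-\mu_a(t-s)\},\qquad X_a(t)=t+\frac{Q_a(t)}{\mu_a}+d_a .
$$
A route $P$ is a simple path to $D$. Its arrival map $X_P$ is the composition of the exit maps of its links.

Users form a measure space of finite mass $\Lambda>0$. User $i$ has an origin $o_i\ne D$, a desired arrival time $t_i^*\in[t_1,t_2]$, and penalties $e_i\in[\underline e,\bar e]\subset(0,1)$ and $L_i>0$. Costs are measured in units of travel time. Departing at $s$ and arriving at $t$ costs
$$
t-s+\rho_i(t),\qquad \rho_i(t)=e_i(t_i^*-t)_+ +L_i(t-t_i^*)_+ ,
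$$
plus any toll. Alternatively, the user can take transit at cost $z_{T,i}\in(0,\infty]$.

Users are *identical* if they share an origin $o$, penalties $e$ and $L$, a transit cost $z_T$, and the desired arrival time $0$. A *flat toll* charges every car trip the same amount $\tau\ge0$. A *dynamic toll* may vary across links and over time.

### 3.2 Equilibria and Network Throughput

An *equilibrium* is a measurable choice of modes, routes and departure times under which almost every user minimizes their cost. We require the entry times to each link to be bounded and their distribution $F_a$ to be absolutely continuous. Then $X_a$ is continuous and nondecreasing with $X_a(t)\ge t$, so removing a cycle from a walk never delays its arrival.

Our guarantees hold for every equilibrium. We do not address existence, which is studied by Han, Friesz and Yao (2013), among others.

For $u\in\mathbb R^V$ with $u_D=0$, define
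$$
\Psi(u)=\sum_{a=(v,w)\in A}\mu_a\,(u_v-u_w-d_a)_+ .
$$
Since $d_a\ge0$, we have $\Psi(\varepsilon u)\le\varepsilon\Psi(u)$ for $\varepsilon\in[0,1]$.

Suppose there is a single origin $o$. Let $f$ range over static $o$–$D$ flows that respect the capacities, and let $|f|$ be the value of $f$. Linear programming duality gives
$$
\Phi(c):=\max_f\Big\{c|f|-\sum_a d_af_a\Big\}=\min\{\Psi(u):u_o=c,\ u_D=0\}.\tag{1}
$$
The function $\Phi$ is convex, nondecreasing and piecewise linear. It vanishes exactly for $c\le z_C$, where $z_C$ is the shortest free-flow time from $o$ to $D$. By Ford and Fulkerson (1958), $\Phi(c)$ is the largest mass that can be moved from $o$ to $D$ in time $c$. Thus
$$
T(m):=\max\{c:\Phi(c)\le m\}
$$
is the time a planner needs to move a mass $m$.

### 3.3 Performance Metrics

The *system cost* $SC$ is the total cost of all users, excluding tolls. The *revenue* $R$ is the total toll collected.

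We compare system cost with that of a planner who controls all users. A *plan* assigns each user either to transit or to a route with a time $t_v$ at each of its nodes. The user passes the bottleneck of link $a=(v,w)$ at some time $y_a\in[t_v,\,t_w-d_a]$. The mass passing that bottleneck in any interval is at most $\mu_a$ times the interval's length.

Let $SC^*$ be the infimum of the system cost over all plans. Every equilibrium under every toll is a plan. Let $R_d^*$ be the supremum of the revenue over all dynamic tolls and their equilibria.

## 4 Static vs. Dynamic Tolling with a Common Destination

We prove the queue inequality in Section 4.1. We apply it to travel times, revenue and system cost in Sections 4.2–4.4, and to general populations in Section 4.5.

### 4.1 The Total Queue in Equilibrium

Fix an equilibrium. Let $Y_v(t)=\min_P X_P(t)$ be the earliest arrival time when leaving node $v$ at time $t$, with $Y_D(t)=t$. This function is continuous and nondecreasing, and $Y_v(t)-t$ is bounded. Define
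$$
\ell_v(\theta)=\max\{t:Y_v(t)\le\theta\},\qquad u_v(\theta)=\theta-\ell_v(\theta).
$$
A user at $v$ can arrive at exactly $\theta$ with travel time $u_v(\theta)$.

**Theorem 1 (Queue Inequality).** *In every equilibrium under a flat toll, and for every $\theta$,*
$$
\Psi(u(\theta))\ \le\sum_{a=(v,w)\in A}Q_a(\ell_v(\theta))\ \le\ M(\theta):=\int_{\{\text{drivers arriving by }\theta\}}B(e_i)\,di .
$$

*Proof.* Let $a=(v,w)$. For $t>\ell_v(\theta)$ we have $\theta<Y_v(t)\le Y_w(X_a(t))$, so $X_a(t)>\ell_w(\theta)$. Letting $t\downarrow\ell_v(\theta)$ gives $X_a(\ell_v(\theta))\ge\ell_w(\theta)$. Equivalently,
$$
Q_a(\ell_v(\theta))\ge\mu_a\,(u_v(\theta)-u_w(\theta)-d_a).
$$
This proves the first inequality. We prove the second in three steps.

*Step 1: one link.* The queue $Q_a$ is absolutely continuous. Almost everywhere on $\{Q_a>0\}$ we have $Q_a'=F_a'-\mu_a$ and $X_a'=F_a'/\mu_a$. Almost everywhere on $\{Q_a=0\}$ we have $Q_a'=0$ and $X_a'=1$. In particular, $X_a$ has a positive derivative at the entry time of almost every user of $a$.

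The inequality $x-1\le x\ln x$, with $0\ln0=0$, gives $Q_a'\le F_a'\ln X_a'$ almost everywhere. Hence
$$
Q_a(t)\le\int_{-\infty}^t\ln X_a'\;dF_a .\tag{2}
$$
The negative part of $F_a'\ln X_a'$ is at most $\mu_a$ and has bounded support. These integrals are therefore well defined and may be added.

*Step 2: one driver.* Suppose driver $i$ departs at $s$ on route $P_i$ and enters link $a$ at time $t_{i,a}$. By Step 1 and the chain rule, for almost every driver,
$$
X_{P_i}'(s)=\prod_{a\in P_i}X_a'(t_{i,a}).
$$
Departing $\xi>0$ earlier on the same route changes the driver's cost by at most
$$
\xi-(1-e_i)\big(X_{P_i}(s)-X_{P_i}(s-\xi)\big).
$$
This quantity is nonnegative in equilibrium. Letting $\xi\downarrow0$ gives $X_{P_i}'(s)\le1/(1-e_i)$, that is,
$$
\sum_{a\in P_i}\ln X_a'(t_{i,a})\le B(e_i).\tag{3}
$$

*Step 3: summation.* For a fixed departure time, a driver's cost is strictly increasing in the arrival time, because $e_i<1$ and the toll is flat. So almost every driver continues along a fastest route from each node they visit. A driver who enters $a=(v,w)$ at time $t$ therefore arrives at $Y_v(t)$.

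It follows that the users who enter $a$ by time $\ell_v(\theta)$ are exactly the users of $a$ who arrive by $\theta$. Summing (2) over links and applying (3),
$$
\sum_{a=(v,w)}Q_a(\ell_v(\theta))\le\int_{\{\text{drivers arriving by }\theta\}}\ \sum_{a\in P_i}\ln X_a'(t_{i,a})\,di\le M(\theta).\qquad\blacksquare
$$

A growing queue spreads apart the vehicles that pass through it, and these spreading factors multiply along a route. A driver who faces a total factor above $1/(1-e_i)$ would rather leave earlier. Each driver can thus contribute only a bounded net amount of queue, however many links the route has.

The same function $\Psi$ also limits what a planner can do.

**Lemma 1 (Cut Bound).** *Let $u_D=0$ and $x\in\mathbb R$. In any plan, the drivers $i$ who depart no earlier than $x-u_{o_i}$ and arrive before $x$ have mass at most $\Psi(u)$.*

*Proof.* Such a driver satisfies $t_v\ge x-u_v$ at the origin but not at $D$. So some link $a=(v,w)$ of the route has $t_v\ge x-u_v$ and $t_w<x-u_w$. The driver passes its bottleneck during $[x-u_v,\ x-u_w-d_a)$. A mass of at most $\mu_a(u_v-u_w-d_a)_+$ can do so. Summing over links proves the claim. $\blacksquare$

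### 4.2 Equilibrium Travel Times

**Theorem 2 (Sharp Travel Time Bound).** *Suppose all users have origin $o$. In every equilibrium under a flat toll in which a mass $N$ drives,*
$$
u_o(\theta)\le T\big(B(\bar e)N\big)\quad\text{for all }\theta .
$$
*For every $\bar e\in(0,1)$, this statement fails if $B(\bar e)$ is replaced by a smaller constant.*

*Proof.* By (1) and Theorem 1, $\Phi(u_o(\theta))\le\Psi(u(\theta))\le B(\bar e)N$. Appendix A.1 proves that the constant is optimal. $\blacksquare$

Taking $\theta=t_i^*$ shows that no driver's cost, excluding the toll, exceeds $T(B(\bar e)N)$. For comparison, identical users at a single bottleneck each bear the cost $T(\delta N)$. So a driver's cost on any network is bounded by Vickrey's formula with the traffic scaled by $\kappa$.

### 4.3 Revenue Comparison for Static vs. Dynamic Tolls

In this subsection and the next, users are identical. We first bound the benchmark. Frascaria and Olver (2019) determine the optimum exactly in this setting, but the bound we need has a short direct proof.

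**Lemma 2 (Minimum System Cost).** *For every finite $c\in[0,z_T]$,*
$$
SC^*\ge\Lambda c-\frac1\delta\int_0^c\Phi(y)\,dy .
$$

*Proof.* Let $h(t)=t+\rho(t)$, an increasing bijection of $\mathbb R$. Fix a plan in which driver $i$ departs at $s_i$ and arrives at $a_i$, at cost $c_i=h(a_i)-s_i$.

The conditions $a_i<x$ and $s_i\ge x-(c-\rho(x))$ together say that $h(a_i)<h(x)\le s_i+c$. Under the measure $h'(x)\,dx$, the set of such $x$ has measure $(c-c_i)_+$. By Lemma 1 and (1), the drivers who meet both conditions at a given $x$ have mass at most $\Phi(c-\rho(x))$. Therefore
$$
\int_{\text{drivers}}(c-c_i)_+\,di\le\int_{\mathbb R}\Phi(c-\rho(x))\,h'(x)\,dx=\Big(\frac{1-e}e+\frac{1+L}L\Big)\int_0^c\Phi=\frac1\delta\int_0^c\Phi .
$$
Transit users have cost $z_T\ge c$, and the claim follows. $\blacksquare$

Assume now that $z_C<z_T<\infty$. Define
$$
g(\tau)=\min\Big\{\Lambda,\ \frac{\Phi(z_T-\tau)}B\Big\},\qquad G=\max_{\tau\ge0}\tau g(\tau),
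$$
and let $\tau^\circ$ attain the maximum. This toll is computed from static flows, without solving for an equilibrium.

Let $U$ be the ratio of the largest to the smallest slope of $\Phi$ on $(z_C,z_T)$. It is at most the maximum flow of the network divided by the maximum flow on its shortest routes. It equals $1$ if all routes faster than transit have the same free-flow time.

**Theorem 3 (Revenue Ratio).** *With identical users, every equilibrium under the flat toll $\tau^\circ$ has revenue*
$$
R\ \ge\ G\ \ge\ \frac{R_d^*}{\kappa\,(2+\frac12\ln U)} .
$$
*Conversely, for all $e$, $L$ and $U\ge1$, no flat toll can guarantee a fraction of $R_d^*$ larger than $1/(2+\frac12\ln U)$, even on parallel roads.*

*Proof.* Consider an equilibrium under a flat toll $\tau$ in which a mass $N$ drives. If $N<\Lambda$, some users choose transit, so $u_o(0)\ge z_T-\tau$. Then $\Phi(z_T-\tau)\le BN$ by Theorem 2. In either case $N\ge g(\tau)$, which proves $R\ge G$ at $\tau^\circ$.

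Put $\bar c=\min\{z_T,T(B\Lambda)\}$ and $\tau_0=z_T-\bar c$. Then $g(\tau)=\Phi(z_T-\tau)/B$ for $\tau\ge\tau_0$. If $\tau_0>0$, then $g=\Lambda$ on $[0,\tau_0]$. Hence
$$
G\ge\Lambda\tau_0 .\tag{4}
$$
In an equilibrium under any toll, no user bears more than $z_T$ including tolls, so
$$
SC+R\le\Lambda z_T .\tag{5}
$$
Combining (5) with Lemma 2 at $c=\bar c$ gives
$$
R_d^*\le\Lambda\tau_0+\kappa\int_{\tau_0}^\infty g\ \le\ \kappa\int_0^\infty g .
$$

It remains to show that $\int_0^\infty g\le(2+\frac12\ln U)G$. Let $mB$ be the smallest slope of $\Phi$ on $(z_C,z_T)$. Then $g$ is $Um$-Lipschitz. Beyond $\tau_0$, it falls at rate at least $m$ until it reaches zero. Also, $g(\tau)\le G/\tau$ for all $\tau>0$. Set $\beta=\sqrt{G/m}$ and $\alpha=\beta/\sqrt U$.

If $\tau_0\le\beta$, then
$$
\int_0^\alpha g\le\alpha g(\alpha)+\frac{Um\alpha^2}2\le\frac{3G}2,\qquad
\int_\alpha^\beta g\le\frac G2\ln U,\qquad
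\int_\beta^\infty g\le\frac{g(\beta)^2}{2m}\le\frac G2 .
$$
If $\tau_0>\beta$, then (4) gives $\int_0^\infty g\le\Lambda\tau_0+\Lambda^2/(2m)\le3G/2$. Appendix A.2 proves the converse. $\blacksquare$

The loss in Theorem 3 has two sources. The term $\frac12\ln U$ arises because a single fee cannot charge more for faster routes. The factor $\kappa$ covers all interactions between queues.

### 4.4 System Cost Bounds

**Theorem 4 (System Cost Comparison).** *With identical users,*
$$
SC\le2\kappa\,SC^*
$$
*in every untolled equilibrium. If $z_C<z_T<\infty$, the same bound holds in every tolled equilibrium with revenue at least $G$. This includes the equilibria under $\tau^\circ$ and those of any flat toll that earns at least as much.*

*Proof.* Let $\bar c=\min\{z_T,T(B\Lambda)\}$. Without tolls, Theorem 2 shows that every user has an option that costs at most $\bar c$, so $SC\le\Lambda\bar c$. If the revenue is at least $G$, then (4) and (5) give the same bound.

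We have $\Phi(0)=0$ and $\Phi(\bar c)\le B\Lambda$, so convexity gives $\Phi(y)\le B\Lambda y/\bar c$ on $[0,\bar c]$. Lemma 2 at $c=\bar c/\kappa$ then yields
$$
SC^*\ge\Lambda c-\frac{\kappa\Lambda c^2}{2\bar c}=\frac{\Lambda\bar c}{2\kappa}.\qquad\blacksquare
$$

A single bottleneck with zero free-flow time and no transit has ratio exactly $2$. The worst case over all networks therefore lies between $2$ and $2\kappa$. For fixed $L$, these bounds meet as $e\to0$.

### 4.5 Extension to Many Origins and Heterogeneous Users

With many origins, users' costs can differ by orders of magnitude, and a single value of $\theta$ no longer suffices. We use Theorem 1 at all early arrival times together. Let $H=t_2-t_1$, assume that $r=\sup_i e_i/L_i$ is finite, and set
$$
\bar\kappa=\frac{B(\bar e)}{\bar e}\,(1+r+\bar e-\underline e).
$$
If all users share $e$ and $L$, then $\bar\kappa=\kappa$.

**Theorem 5 (System Cost for General Populations).** *For any number of origins, every untolled equilibrium satisfies*
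$$
SC\le4\bar\kappa\,SC^*+2\big(\bar e+B(\bar e)\big)H\Lambda .
$$
*In particular, $SC\le4\bar\kappa\,SC^*$ when users share a desired arrival time.*

*Proof.* Let $C_i$ be user $i$'s equilibrium cost. These costs are bounded, so $SC=\int C_i\,di$ is finite. Put $\varepsilon=1/(2\bar\kappa)$ and define
$$
\sigma(x)=(t_1-x)_++\frac{(x-t_2)_+}r,\qquad \theta(x)=t_1-\frac{\sigma(x)}\varepsilon,\qquad K_i=\varepsilon\,(C_i-\bar eH).
$$
Note that $e_i\sigma\le\rho_i$. User $i$ could choose to arrive at $\theta(x)$, so $C_i\le u_{o_i}(\theta(x))+e_i\sigma(x)/\varepsilon+\bar eH$. Equivalently,
$$
\varepsilon\,u_{o_i}(\theta(x))\ge K_i-e_i\sigma(x).\tag{6}
$$

Let $\omega(x)$ equal $1-\underline e$ for $x<t_1$, equal $1$ on $[t_1,t_2]$, and equal $1+\bar e/r$ for $x>t_2$. The map $h_i(x)=x+e_i\sigma(x)$ is an increasing bijection of $\mathbb R$ with $h_i'\le\omega$ almost everywhere.

Fix any plan, with user costs $c_i$. For a driver who departs at $s_i$ and arrives at $a_i$ in this plan, let
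$$
S_i=\{x:\ h_i(a_i)<h_i(x)\le s_i+K_i\}.
$$
Since $c_i\ge h_i(a_i)-s_i$, we have $\int_{S_i}\omega\ge K_i-c_i$. For a transit user in the plan, take $S_i=\emptyset$. The same inequality holds because $K_i\le C_i\le z_{T,i}$.

If $x\in S_i$, then $a_i<x$, and (6) gives $s_i\ge x-\varepsilon u_{o_i}(\theta(x))$. By Lemma 1 and Theorem 1, the users with $x\in S_i$ have mass at most
$$
\Psi\big(\varepsilon u(\theta(x))\big)\le\varepsilon M(\theta(x)).
$$
Integrating against $\omega$ and changing variables gives
$$
\int(K_i-c_i)\,di\le\varepsilon HM(t_1)+\varepsilon^2(1-\underline e+r+\bar e)\int_{-\infty}^{t_1}M(\theta)\,d\theta .\tag{7}
$$

Let $\hat a_i$ denote the equilibrium arrival times. Since $B(e)/e$ is increasing in $e$,
$$
\int_{-\infty}^{t_1}M(\theta)\,d\theta=\int_{\text{drivers}}B(e_i)(t_1-\hat a_i)_+\,di\le\frac{B(\bar e)}{\bar e}\int_{\text{drivers}}\rho_i(\hat a_i)\,di\le\frac{B(\bar e)}{\bar e}\,SC .
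$$
Also $M(t_1)\le B(\bar e)\Lambda$. Substituting both bounds in (7) and taking the infimum over plans,
$$
(\varepsilon-\bar\kappa\varepsilon^2)\,SC\le SC^*+\varepsilon\big(\bar e+B(\bar e)\big)H\Lambda .
$$
The theorem follows because $\varepsilon-\bar\kappa\varepsilon^2=\varepsilon/2=1/(4\bar\kappa)$. $\blacksquare$

An additive term of order $H\Lambda$ is needed even at one bottleneck. Take uniformly distributed desired times, zero free-flow time and no transit, and let the capacity increase to $\Lambda/H$. Then $SC\ge\delta H\Lambda/2$ while $SC^*\to0$ (Jalota et al. 2026, proof of Proposition 3).

## 5 Static Tolling with Several Destinations

Step 3 of the proof of Theorem 1 uses the fact that all links serve drivers in the order of their arrival at $D$. We now let each user have their own destination and show that the guarantee fails.

**Theorem 6 (Unbounded System Cost Ratios).** *Let all users have $e=\frac12$, $L=1$ and desired arrival time $0$. For every $C$, there is an instance with several destinations and the following property. Every choice of nonnegative, time-invariant link tolls admits an equilibrium whose system cost exceeds $C$ times that of an equilibrium under dynamic tolls.*

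*Proof sketch.* A small mass of drivers travels in platoons that repeatedly overtake one another. Each platoon alternately drains a queue built by another platoon and builds a new one. This creates a moving wave of queues that closes several short routes for the whole rush, and a much larger population takes transit instead. Auxiliary queues make the platoons' departure times optimal. A covering construction gives each user a single route, so static tolls cannot disturb the pattern. Appendix A.3 gives the complete proof. $\blacksquare$

Theorem 6 concerns the worst equilibrium. The same instances may have better equilibria.

## 6 Conclusion and Future Work

When users share a destination and a desired arrival time, dynamic link tolls can reduce the system cost of the best static toll by at most a factor that depends only on scheduling preferences. The reason is that departure-time choice limits the net queue each driver can create.

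Several questions remain open. The constant $B$ in Theorem 2 is optimal, but we have not determined whether the factors $\kappa$, $2\kappa$ and $4\bar\kappa$ in Theorems 3–5 are. Our revenue guarantee assumes identical users, whereas the single-bottleneck result of Jalota et al. allows uniformly distributed desired times. It would also be useful to know whether link-specific static tolls can remove the term $\frac12\ln U$, and whether Theorem 6 holds for the best equilibrium.

## References

- R. Arnott, A. de Palma and R. Lindsey (1990). Departure time and route choice for the morning commute. *Transportation Research Part B* 24.
- U. Bhaskar, L. Fleischer and E. Anshelevich (2015). A Stackelberg strategy for routing flow over time. *Games and Economic Behavior* 92.
- X. Chen, X. Deng and C. Wang (2026). Network topology that excludes Braess's paradox and maintains monotonicity in flows over time. arXiv:2609.32738.
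- R. Cominetti, J. Correa and N. Olver (2022). Long-term behavior of dynamic equilibria in fluid queuing networks. *Operations Research* 70.
- J. Correa (2026). A counterexample to the monotonicity conjecture for dynamic equilibria in flows over time. Preprint.
- J. Correa, A. Cristi and T. Oosterwijk (2022). On the price of anarchy for flows over time. *Mathematics of Operations Research* 47.
- L. R. Ford and D. R. Fulkerson (1958). Constructing maximal dynamic flows from static flows. *Operations Research* 6.
- D. Frascaria and N. Olver (2019). Algorithms for flows over time with scheduling costs. arXiv:1912.00082.
- D. Frascaria, N. Olver and E. Verhoef (2020). Emergent hypercongestion in Vickrey bottleneck networks. *Transportation Research Part B* 139.
- L. Graf, L. Ritter and L. Vargas Koch (2026). Long-term behavior of Nash flows over time with tolls. arXiv:2611.36526.
- K. Han, T. L. Friesz and T. Yao (2013). Existence of simultaneous route and departure choice dynamic user equilibrium. *Transportation Research Part B* 53.
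- D. Jalota, X. Di and A. N. Elmachtoub (2026). Simple vs. optimal congestion pricing. arXiv:2602.21495.
- R. Koch and M. Skutella (2011). Nash equilibria and the price of anarchy for flows over time. *Theory of Computing Systems* 49.
- M. Macko, K. Larson and Ľ. Steskal (2013). Braess's paradox for flows over time. *Theory of Computing Systems* 53.
- T. Roughgarden and É. Tardos (2002). How bad is selfish routing? *Journal of the ACM* 49.
- T. Sakai, T. Akamatsu and K. Satsukawa (2022). Queue replacement principle for corridor problems with heterogeneous commuters. arXiv:2210.03357.
- T. Sakai, T. Akamatsu and K. Satsukawa (2025). Queue replacement approach to dynamic user equilibrium assignment with route and departure time choice. arXiv:2508.07159.
- W. S. Vickrey (1969). Congestion theory and transport investment. *American Economic Review* 59.

## Appendix A: Proofs

### A.1 Proof of Optimality in Theorem 2

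We adapt the ladder networks used for exogenous departures by Koch and Skutella (2011) and Macko, Larson and Steskal (2013).

Take a unit mass of identical users with $e=\bar e$ and no transit. Let $\zeta_j=(1-e)^{1-j/n}$ for $0\le j\le n$. The main road is $o=v_0,v_1,\dots,v_n=D$, and its $j$th link has capacity $1/\zeta_j$ and zero free-flow time. For $0<j<n$, add side links $(o,v_j)$ and $(v_j,D)$ with capacity $1/\zeta_0$. Their free-flow times are $\zeta_j-\zeta_0$ and $1-\zeta_j$, respectively.

Index users by $m\in[0,1]$ and put $\theta_0=-\delta/e$. User $m$ takes the main road at time $s(m)$. Here $s(0)=\theta_0$, and $s$ has slope $1-e$ up to $m=\delta/e$ and slope $1+L$ afterwards. The function $s$ is convex and $s(1)=\theta_0+1$, so
$$
\theta_0+\zeta_0m\le s(m)\le\theta_0+m .
$$
Let $\pi_j(m)$ be the time at which user $m$ reaches $v_j$, with $\pi_0=s$. By induction on $j$, using the convexity of $\pi_{j-1}$,
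$$
\pi_j(m)=\max_{0\le m'\le m}\{\pi_{j-1}(m')+\zeta_j(m-m')\}=\max\{s(m),\ \theta_0+\zeta_jm\}.
$$
So user $m$ arrives at $\theta_0+m$, and every user has cost $\delta$.

Moreover, $\pi_j(m)-s(m)\le\zeta_j-\zeta_0$ and $\pi_n(m)-\pi_j(m)\le1-\zeta_j$. Hence side links never give an earlier arrival at any node. A departure at a time $s\notin[\theta_0,\theta_0+1]$ costs at least $\rho(s)\ge\delta$. The pattern is therefore an equilibrium, and $u_o(0)\ge\delta$.

For each $j$, consider the route that uses the $j$th main link and otherwise only side links. These routes are link-disjoint. The $j$th has capacity $1/\zeta_j$ and free-flow time $e-(\zeta_j-\zeta_{j-1})$. Thus
$$
\Phi(e)\ge\sum_{j=1}^n\frac{\zeta_j-\zeta_{j-1}}{\zeta_j}=n\big(1-(1-e)^{1/n}\big).
$$
The right side tends to $B$ as $n\to\infty$, and $\delta\to e$ as $L\to\infty$. Given $B'<B$, choose $n$ and then $L$ so that $\Phi(\delta)>B'$. Then $u_o(0)>T(B')$. $\blacksquare$

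### A.2 Proof of the Converse in Theorem 3

Take parallel roads with capacities $\mu_j$ and free-flow times $d_j<z_T=2$, and let $\Lambda$ be large. By Vickrey's formula, a mass $N_j>0$ on road $j$ gives each of its users the cost $d_j+\delta N_j/\mu_j$. So a flat toll $\tau$ attracts a mass of at most
$$
N(\tau)=\frac1\delta\sum_j\mu_j(z_T-d_j-\tau)_+ .
$$
Now charge $(z_T-d_j-\rho(t))_+$ for arriving at time $t$ by road $j$. This supports a queue-free equilibrium in which each road runs at capacity while its toll is positive. Its revenue is
$$
\sum_j\frac{\mu_j(z_T-d_j)^2}{2\delta}=\int_0^\infty N(\tau)\,d\tau .
$$

Let $Z$ be a finite grid in $[U^{-1/2},1]$ containing both endpoints. Choose the roads so that
$$
N(\tau)=\max\Big\{0,\ \max_{x\in Z}\Big(\frac2x-\frac\tau{x^2}\Big)\Big\}.
$$
This is possible because the right side is convex and piecewise linear and vanishes from $\tau=2$ on. Its nonzero slopes range from $-U$ to $-1$, so the network has parameter $U$.

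Each of these lines is tangent to $1/\tau$, so $\tau N(\tau)\le1$. As the grid is refined, $\int_0^\infty N$ tends to $\frac32+\frac12\ln U+\frac12$. $\blacksquare$

### A.3 Proof of Theorem 6

Here $h(t)=t+\rho(t)$ has slope $\frac12$ for $t<0$ and slope $2$ for $t>0$. A trip that departs at $s$ and arrives at $t$ costs $h(t)-s$. Let $n$ be large and $K=n^3$. All constants in $O(\cdot)$ are absolute.

In Steps 1–4, each group of users has a prescribed route. Bottlenecks have zero free-flow time. Each group has its own origin and destination, and its own *connector* links joining these to its bottlenecks in order. Connectors are wide enough never to queue, and have zero free-flow time unless stated otherwise. Step 5 makes the prescribed routes the only ones.

**Step 1: a wave of queues.** A *platoon* is a group without a transit option that enters each of its bottlenecks at a constant rate during one interval.

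The *core* consists of bottlenecks $(k,j)$ of capacity $1/k$, for $n\le k\le2n$ and $1\le j\le K$. Set
$$
p_n=-K/2,\qquad p_{k+1}=p_k+k+1,\qquad p_{k,j}=p_k+j .
$$
Bottleneck $(k,j)$ is used by a leading platoon and then by a following platoon. Writing $p=p_{k,j}$, their schedules are:

| Role | Mass | Enters during | Exits during |
|---|---|---|---|
| Leader, $k>n$ | $1$ | $[p-k+1,\ p]$ | $[p-k+1,\ p+1]$ |
| Leader, $k=n$ | $2/n$ | $[p-1,\ p]$ | $[p-1,\ p+1]$ |
| Follower, $k<2n$ | $1$ | $[p,\ p+k+1]$ | $[p+1,\ p+k+1]$ |
| Follower, $k=2n$ | $1/(2n)$ | $[p,\ p+2]$ | $[p+1,\ p+2]$ |

In every case the waiting time rises to $1$ at time $p$ and returns to $0$ as the last follower enters.

For $n\le k<2n$, a single platoon of mass $1$ follows the route
$$
(k,1),\ (k+1,1),\ (k,2),\ (k+1,2),\ \dots,\ (k,K),\ (k+1,K).
$$
It is the follower at each $(k,j)$ and the leader at each $(k+1,j)$. The schedules are consistent:

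- It exits $(k,j)$ during $[p_{k+1,j}-k,\ p_{k+1,j}]$, which is its entry interval at $(k+1,j)$.
- It exits $(k+1,j)$ during $[p_{k,j+1},\ p_{k,j+1}+k+1]$, which is its entry interval at $(k,j+1)$.

Each leader with $k=n$ and each follower with $k=2n$ is a separate platoon that uses one core bottleneck.

The platoons have total mass $n+O(K/n)=O(n^2)$. All activity in the core occurs during $[-K,K]$. We give each platoon a final connector of free-flow time $2K$, so it arrives during $[K,3K]$.

**Step 2: making the platoons' departure times optimal.** A *pulse* of size $\eta$ is a bottleneck of some capacity $\mu$ with inflow $2\mu$ for a time $\eta$, followed by inflow $\mu/2$ for a time $2\eta$. It carries mass $3\mu\eta$. Its exit map has slope $2$ in the first phase and slope $\frac12$ in the second, and is the identity at all other times.

If a pulse ends before time $0$, any part of its inflow can be supplied by a *filler* group with no transit option. The filler uses only this bottleneck. Its final connector is chosen so that entering at the end of the first phase leads to arrival at time $0$. The filler's cost is then constant during the pulse and larger outside it, so the filler is in equilibrium.

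Fix a platoon of mass $m$ that enters the core over an interval of length $\lambda$ and leaves it over an interval of length $\lambda'$. By Step 1, $\lambda'/\lambda\in\{\frac12,1,2\}$. Choose $W\in[K,2K)$ such that $W/(2\lambda')$ is a power of two. Then $W/\lambda$ is also a power of two. Put $J=36K$, and let $I$ be an integer to be chosen below.

The platoon departs at a constant rate during an interval $[s_0,s_1]$ of length $2\lambda'$. Before the core, it crosses the following bottlenecks, which it shares only with fillers.

1. *Stretching.* When the platoon is spread over a length $\ell$, it forms the whole first phase of a pulse of size $\ell$ and capacity $m/(2\ell)$. This doubles its length. Repeat until it occupies an interval $[y_0,y_1]$ of length $W$. Its first user is not delayed, so $y_0=s_0$.
2. *Gates.* These are pulses of capacity $m/W$, supplied entirely by fillers. First come $I$ pulses that end at $y_0$, with sizes $J/2,\dots,J/2^I$ in that order. Then come $I$ pulses that begin at $y_1$, with sizes $J/2^I,\dots,J/2$ in that order. The platoon passes all of them at capacity and without delay.
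3. *Compression.* When the platoon is spread over a length $\ell$, it forms the whole second phase of a pulse of size $\ell/2$ and capacity $2m/\ell$. This halves its length. Repeat until its length is $\lambda$.

All these pulses occur within $O(K)$ of $s_0$. We can therefore choose $s_0$, and a connector of free-flow time $O(K)$ into the core, so that the pulses end before time $0$ and the platoon reaches the core on schedule.

Each stretching or compression pulse has mass at most $3m$. The gates have total mass at most $6mJ/W=O(m)$, regardless of $I$. So this platoon's fillers have mass $O(m\log K)$.

We now check that the platoon is in equilibrium. On $[s_0,s_1]$ its arrival map has slope $\frac12$ and its arrivals are late, so its cost is constant. Write this cost as $d+c$, where $d$ is the free-flow time of the route. The delay before the core is at most $2W$, the delay in the core is at most $2K$, and the lateness is at most $3K$. Hence $c\le9K=J/4$.

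Departing at any time $s$ costs at least $d+\rho(s+d)\ge d+|s+d|/2$. So the platoon's own departure times, and any profitable deviation, satisfy $|s+d|\le2c$. It thus suffices to consider departures at $s_0-\xi$ and $s_1+\xi$ with $0<\xi\le J$.

Every bottleneck has positive inflow whenever it has a queue. The exit maps of the parts of the route before and after the gates are therefore piecewise linear with slopes in $[1/S,S]$, for some $S\ge1$ that does not depend on $I$. Choose $I$ with $2^I\ge2S^2$.

*Departing at $s_0-\xi$.* The user meets no queue before the gates and leaves them at $y_0-2^{-I}\xi$. The arrival is at most $S2^{-I}\xi\le\xi/2$ earlier than that of the platoon's first user. Since $h$ is $2$-Lipschitz, the cost does not fall.

*Departing at $s_1+\xi$.* The user reaches the gates no earlier than $y_1+\xi/S$. A pulse of size $\eta$ that begins at $y_1$ maps $y_1+x$ to at least $y_1+\min\{2x,2\eta\}$. So the user leaves the gates no earlier than
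$$
y_1+\min\{2^I\xi/S,\ J\}.
$$
If the minimum is the first term, the user arrives at least $2^I\xi/S^2\ge\xi/2$ after the platoon's last user. If it is $J$, the user arrives at least $J-c\ge\xi/2$ after that user, whose remaining queuing delay is at most $c$. Since $h$ has slope $2$ at these times, the cost does not fall.

**Step 3: the displaced commuters.** For each $k\in\{n,\dots,2n\}$, add a group of *commuters* with mass $n^{5/2}/k$ and transit cost $K/5$. Their route is $(k,1),\dots,(k,K)$, with zero free-flow time. Note that $p_{k,1}=-K/2+O(n^2)$.

A commuter who departs at $s\le p_{k,1}$ bears at least $|s|/2\ge K/5$. A commuter who enters $(k,j)$ no earlier than $p_{k,j}$ exits no earlier than $p_{k,j}+1$. So a commuter who departs after $p_{k,1}$ arrives no earlier than $p_{k,1}+K\ge K/5$, and again bears at least $K/5$.

It is therefore an equilibrium for all commuters to take transit. Since $\sum_{k=n}^{2n}1/k\ge\frac12$, its system cost is at least $n^{11/2}/10$. Static link tolls add a nonnegative constant to the cost of each route. Platoons and fillers have no transit option, so the pattern remains an equilibrium under every such toll.

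**Step 4: a better pattern under dynamic tolls.** Platoons and fillers have total mass $O(n^2\log n)$, and they depart and arrive within $O(K)$ of time $0$. Move all their departures earlier by a common amount $O(K)$, so that they arrive before time $-n^{5/2}$. Let the $k$th commuter group drive at rate $1/k$ during $[-n^{5/2},0]$, when its route is empty. The resulting system cost is
$$
O(n^5)+O(Kn^2\log n)=O(n^5\log n).
$$

To support this pattern, let $c(s)$ be a group's cost of departing at time $s$, and charge $(\hat c-c(s))_+$ on its first connector. Take $\hat c=K/5$ for commuters. For any other group, let $\hat c$ be the largest cost among its members. The pattern is then an equilibrium. The ratio of the two system costs is $\Omega(\sqrt n/\log n)$, which is unbounded.

**Step 5: making routes unique.** The network built so far is acyclic. Every route visits the core in lexicographic order of $(j,k)$. Every pulse precedes the core and lies only on the routes of one platoon and one filler.

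Let $\mathcal G$ be the set of groups, and let $q$ exceed the number of links. We use a standard covering graph. Make one copy of every node and bottleneck for each $x\in(\mathbb Z/q\mathbb Z)^{\mathcal G}$. Let every connector of group $\gamma$ lead from copy $x$ to copy $x+\mathbf 1_\gamma$, where $\mathbf 1_\gamma$ is the unit vector of $\gamma$. If $\gamma$ has $n_\gamma$ connectors, then for each $x$ a copy of $\gamma$ travels from its origin in copy $x$ to its destination in copy $x+n_\gamma\mathbf 1_\gamma$.

Any path between these endpoints projects to a path in the acyclic network, so it has fewer than $q$ links. It must use a multiple of $q$ connectors of each other group, and hence uses none. It is therefore the prescribed route.

Each copy of a bottleneck is used by exactly one copy of each group that used the original. All queues, both equilibria and the ratio of their costs are thus preserved. $\blacksquare$
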